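# FINITE-SAMPLE AND EFFICIENT INFERENCE ON THE RELATIVE RISK IN PROPORTIONAL HAZARDS REGRESSION WITH ARBITRARY DESIGN AND CENSORING

Claude

*Autonomous unpublished manuscript*

Chen and Zhou [*Ann. Statist.* **35** (2007) 888–916] proved the asymptotic normality of a local partial likelihood estimator of the relative risk $\psi(x_2)-\psi(x_1)$. Their theorem requires a continuous covariate density and censoring that varies continuously with the covariate, and its variance is in general not optimal. We remove both requirements. For $\psi$ in a given convex class satisfying an entropy condition, we construct an estimator that is asymptotically normal for every joint distribution of covariate and censoring time. We also construct a confidence interval with guaranteed coverage at every sample size. Its expected length has the minimax order for every sample size and design. Its asymptotic length is within any prescribed factor of the exact local optimum among equal-tailed intervals. Over a finite horizon, delayed entry and time-varying covariates are allowed without an overlap condition. For Hölder classes of smoothness $s$ in dimension $d$, this efficiency is attainable if and only if $s>d/2$.

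**1. Introduction.** In the nonparametric version of Cox's model [7], a survival time $T$ has conditional hazard

$$(1.1)\qquad \lambda(t|x)=\lambda_0(t)\exp\{\psi(x)\},$$

with both $\lambda_0$ and $\psi$ unknown. One observes the covariate $X$, the time $Y=\min(T,C)$ and the indicator $\delta=I\{T\le C\}$, where $C$ is independent of $T$ given $X$. Only differences of values of $\psi$ are identified, so the basic parameter is $\alpha=\psi(x_2)-\psi(x_1)$.

Fan, Gijbels and King [9] estimated $\psi'$ by a local partial likelihood. Chen and Zhou [6] estimated $\alpha$ directly, by pooling two windows of width $h$ around $x_1$ and $x_2$; see also Honda [13]. Theorem 1 of [6] states that their estimator, centered for bias and multiplied by $\sqrt{nh}$, is asymptotically normal with variance

$$(1.2)\qquad \sigma_{\rm CZ}^2=\Big(\int K^2\Big)\Big(\int\frac{A_{x_1}(t)A_{x_2}(t)}{A_{x_1}(t)+A_{x_2}(t)}\,d\Lambda_0(t)\Big)^{-1}.$$

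Here $K$ is the kernel, $\Lambda_0$ is the cumulative baseline hazard, $f$ is the density of $X$ and $A_x(t)=e^{\psi(x)}f(x)P(Y\ge t|X=x)$. Besides smoothness of $\psi$, the theorem assumes continuity of $f$, equicontinuity of $P(Y\ge t|X=\cdot)$ and conditions on two bandwidths.

Later work has improved efficiency and widened the model. Chen, Guo, Sun and Wang [5] introduced a global partial likelihood estimator that is semiparametrically efficient for linear functionals of $\psi$. Multiplicative hazards with several components were studied in [12, 14, 15]. Ghosal, Meng and Li [10] obtained asymptotic normality of relative risk estimates from ensembles of neural networks. All of these are large sample results under regularity conditions on the design or the censoring. They do not say how accurately $\alpha$ can be determined when the covariate is clustered, singular or partly discrete, or when the risk sets at $x_1$ and $x_2$ hardly overlap. Nor do they guarantee coverage at a given sample size.

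We show that a single quantity answers the first question in all these cases. It is the modulus of continuity of $\alpha$ with respect to the information left after the baseline hazard is eliminated. We attain it with an interval that is valid for every $n$. The main difficulties are that the partial likelihood score is nonlinear in $\psi$ and that the risk sets depend on the outcomes. We handle both with small subsamples of disjoint case–control pairs, which form an exact fixed-design logistic regression.

Several ideas come from elsewhere. The modulus and the optimal weights are those of Donoho [8] for Gaussian linear models; see also Armstrong and Kolesár [2]. Preliminary confidence sets were used by Berger and Boos [3], and tests on level sets of a net by Yatracos [24]. Our pairs are a form of nested case–control sampling [17, 21]. Romano and Wolf [19] combined finite-sample validity with efficiency for a mean. Our negative result mixes over rough designs, as in Robins et al. [18].

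Section 2 contains the construction and the theorems. Section 3 compares them with (1.2), and Section 4 records what remains open. Proofs are in the Appendix.

**2. Estimators and confidence intervals.** Let $\mathcal X$ be a compact metric space, and let $\mathcal F$ be a given compact convex set of continuous functions on $\mathcal X$, bounded by $L>0$. Throughout, $\psi\in\mathcal F$. Put $\mathcal V=\mathcal F-\mathcal F$ and $\alpha(\phi)=\phi(x_2)-\phi(x_1)$.

The $n$ subjects are independent, but need not be identically distributed. Time runs over $(0,t^*)$, where $t^*\le\infty$, and $\Lambda_0$ is finite and continuous on $[0,t^*)$. Subject $i$ has jointly measurable external processes $X_i(t)\in\mathcal X$ and $O_i(t)\in\{0,1\}$, the second indicating that the subject is under observation. Given these, its failure counting process $N_i$ has compensator

$$(2.1)\qquad \int_0^tY_i(u)e^{\psi(X_i(u))}\,d\Lambda_0(u),\qquad Y_i(u)=O_i(u)I\{N_i(u-)=0\}.$$

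We observe $N_i$, $Y_i$ and, while $Y_i(t)=1$, the covariate $X_i(t)$. The laws of the external processes are called the *design*. A *model* consists of a design, $\psi$ and $\Lambda_0$. In limit statements the model may change with $n$.

For a finite measure $a$, write $m_q(a,v)=\min_{\mu\in\mathbb R}\int|v-\mu|^q\,da$. Define

$$a_t(B)=\sum_{i=1}^nE\big[Y_i(t)e^{\psi(X_i(t))}I\{X_i(t)\in B\}\big],\qquad J_q(v)=\int m_q(a_t,v)\,d\Lambda_0(t),$$

and the two seminorms

$$\|v\|=J_2(v)^{1/2},\qquad |v|_*=\operatorname*{ess\,sup}_t\ \operatorname{osc}(v;\operatorname{supp}a_t).$$

Here osc is the supremum minus the infimum, and the essential supremum refers to $d\Lambda_0$. Thus $\|v\|^2$ is the efficient information in direction $v$, and $|v|_*$ measures the variation of $v$ within risk sets.

Fix $0<\gamma<1/2$ and let $z=\Phi^{-1}(1-\gamma)$. The local modulus is

$$(2.2)\qquad \omega(\theta)=\tfrac12\sup\big\{\alpha(\phi_1-\phi_0):\ \phi_0,\phi_1\in\mathcal F,\ \max_l|\phi_l-\psi|_*\le\theta,\ \|\phi_1-\phi_0\|\le2z\big\},$$

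and $\omega=\omega(\infty)$. We call an interval *valid* if, in every model, it lies above $\alpha$ with probability at most $\gamma$ and below $\alpha$ with probability at most $\gamma$.

2.1. *Construction.* Fix $0<\rho<\gamma/5$. Assign the subjects independently to three subsamples, with probabilities $\rho$, $1-2\rho$ and $\rho$. A superscript indicates the subsample when necessary. All selections below are taken to be measurable.

At the $j$th failure time of a subsample, let $X_{(j)}$ be the covariate of the failing subject. Let $p_{j,\phi}$ be the distribution of the covariates in the risk set, with weights proportional to $e^\phi$. The partial likelihood score and information are

$$U_\phi(v)=\sum_j\Big\{v(X_{(j)})-\int v\,dp_{j,\phi}\Big\},\qquad I_\phi(v)=\sum_jm_2(p_{j,\phi},v).$$

A quadratic form written with two arguments denotes its bilinear form.

*Pairs* are formed within a subsample as follows. Initially all subjects are unused. When an unused subject fails, draw a control uniformly from the other unused subjects at risk, if there are any. The failing subject and its control then become used. Order each pair by subject index. Let $y_k$ indicate that the first member of pair $k$ failed. Let $\nabla_kv$ be the value of $v$ at the first member's covariate minus its value at the second's, at that time. Put $\Pi_q(v)=\sum_k|\nabla_kv|^q$ and $\ell(u)=e^u/(1+e^u)$.

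*Step 1: a preliminary set.* Let $\mathcal N(u)$ be the covering number of $\mathcal V$ in the uniform norm. For $j\ge1$, put $u_j=2^{-j}L$ and $h_j=\log\{2^{j+1}\mathcal N(u_j)/\rho\}$, and fix a minimal $u_j$-net of $\mathcal V$. For $g$ in this net, let $B_{jg}=\{k:\nabla_kg>3u_j\}$, using the pairs of subsample 1. With $0/0=0$, set

$$D(\phi)=\sup_{j,g}\ (|B_{jg}|h_j)^{-1/2}\Big|\sum_{k\in B_{jg}}\{y_k-\ell(\nabla_k\phi)\}\Big|.$$

Let $\mathcal S_l$ be the closed convex hull of $\{\phi\in\mathcal F:D(\phi)\le\inf_{\mathcal F}D+l\}$. Let $\hat l$ be the largest $l\in\{1,\dots,n\}$ such that $\Pi_4^{(1)}\le1/l$ on $\mathcal S_l-\mathcal S_l$, with $\hat l=1$ if there is none. Put $\mathcal S=\mathcal S_{\hat l}$.

*Step 2: the weights.* Choose $\tilde\psi\in\mathcal S$ and put $\hat I=\rho^{-1}(1-2\rho)I^{(1)}_{\tilde\psi}$. Let $\hat u$ maximize $\alpha(u)$ over $u\in(\mathcal S-\mathcal S)/2$ subject to $\hat I(u)\le z^2$. Since $u=0$ is strictly feasible, there is a multiplier $\hat\lambda\ge0$ such that $\hat u$ maximizes $\alpha(u)-\hat\lambda\hat I(u)/2$ over $(\mathcal S-\mathcal S)/2$ and $\hat\lambda\{\hat I(\hat u)-z^2\}=0$. Set

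$$\hat w=\hat\lambda\hat u,\qquad\hat\sigma=\hat\lambda z,\qquad\hat b=\alpha(\hat u)-z\hat\sigma.$$

The function $\hat w$ takes the place of the kernels in [6]. By the first-order condition, the functional $B(\phi)=\alpha(\phi)-\hat I(\hat w,\phi)$ satisfies

$$(2.3)\qquad\tfrac12\operatorname{osc}(B;\mathcal S)=\hat b.$$

*Step 3: the correction.* Let $G$ be a continuous functional on $\mathcal F$ determined by the first two subsamples. Using the pairs of subsample 3, define

$$G_r(\phi)=G(\phi)+\sum_kr_k\{y_k-\ell(\nabla_k\phi)\},\qquad e(G)=\min_r\big\{\tfrac12\operatorname{osc}(G_r;\mathcal S)+\kappa|r|\big\}.$$

Here $|r|$ is the Euclidean norm and $\kappa^2=\frac12\log(1/\rho)$. The criterion does not involve the $y_k$, and we choose the minimizer $r$ without using them. Put $\hat G=\operatorname{mid}_{\mathcal S}G_r$, where mid is the average of the maximum and the minimum.

Our estimator applies this step to $Q(\phi)=\hat I(\hat w,\phi)+U^{(2)}_\phi(\hat w)$:

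$$(2.4)\qquad\hat\alpha=\operatorname{mid}_{\mathcal S}B+\hat Q.$$

Let $z_\rho=(1+2\rho^2)^{1/2}\Phi^{-1}(1-\gamma+5\rho)+2\sqrt\rho$. Our first interval is

$$(2.5)\qquad\hat\alpha\pm\{\hat b+z_\rho\hat\sigma+e(Q)\}.$$

It is replaced by the real line unless the following observable inequalities hold:

$$(2.6)\qquad\max_j\operatorname{osc}(\hat w;\operatorname{supp}p^{(2)}_{j,\tilde\psi})\le\rho^4\hat\sigma,\qquad\sup_{\phi\in\mathcal S}|I^{(2)}_\phi(\hat w)-\hat\sigma^2|\le\rho^2\hat\sigma^2.$$

Our second interval is $\hat G\pm e(G)$ with $G=\alpha(\cdot)$. We report the shorter of the two, denoted by $\mathcal C$, and write $\hat H$ for its half-length.

2.2. *Coverage, normality and optimality.* The results use the following conditions:

1. $\int_0^1u\log\mathcal N(u)\,du<\infty$;
2. either (a) the covariates are constant in time and $O_i(t)=I\{t\le C_i\}$, or (b) $\Lambda_0(t^*-)\le\bar\Lambda$ for a constant $\bar\Lambda$;
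3. for every $\eta>0$, $\inf\{J_4(v):v\in\mathcal V,\ |v|_*\ge\eta\}\to\infty$ as $n\to\infty$.

Condition 1 holds for bounded subsets of $C^s([0,1]^d)$ when $s>d/2$, because $\log\mathcal N(u)=O(u^{-d/s})$ ([23], Theorem 2.7.1). Convex shape restrictions may be added. Condition 2(a) is the sampling scheme of [6], with no truncation of the time axis.

Condition 3 holds for i.i.d. sampling from *any* fixed law. In that case $J_4/n$ and $|\cdot|_*$ do not depend on $n$, and $J_4/n$ is continuous and positive on the compact set $\{v\in\mathcal V:|v|_*\ge\eta\}$. In the setting of [6], therefore, nothing is assumed about the law of $(X,C)$.

Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\mathcal F$, $\gamma$, $\rho$ and, in case 2(b), $\bar\Lambda$.

THEOREM 1. (i) *The interval $\mathcal C$ is valid for every $n$. None of conditions 1–3 is needed.*

(ii) *Under conditions 1 and 2, $E\hat H\le C\omega$ for every $n$ and every model.*

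(iii) *Under conditions 1–3,*

$$(2.7)\qquad\hat\alpha-\alpha=b_n+\hat\sigma Z_n,\qquad P(|b_n|\le\hat b)\to1.$$

*Here $b_n$ is determined by $\psi$ and subsample 1, and the conditional law of $Z_n$ given subsample 1 converges in probability to $N(0,1)$. Moreover, for every fixed $\theta>0$,*

$$(2.8)\qquad\hat b+z\hat\sigma\le\{(1-2\rho)^{-1/2}+o_p(1)\}\,\omega(\theta),\qquad\hat H\le\{c_\rho+o_p(1)\}\,\omega(\theta),$$

*where $c_\rho=z_\rho/\{z(1-2\rho)^{1/2}\}$ tends to 1 as $\rho\to0$.*

The next theorem gives matching lower bounds. They hold even for intervals that may depend on the design. Primes refer to the model $P'$.

THEOREM 2. (i) *Under condition 2, for every model there is a model $P'$ with the same design and baseline hazard such that $c\omega\le\omega'\le C\omega$, and the half-length $H$ of every valid interval satisfies $E'H\ge c\omega'$.*

(ii) *Assume conditions 2 and 3, and let $0<\varepsilon<1$. For every sufficiently small fixed $\theta>0$ there are models $P_n'$ with the same designs, satisfying conditions 2 and 3, whose hazards under observation are within a factor $e^\theta$ of the original ones. They satisfy $\omega'(\varepsilon\theta)\le(1+\varepsilon)\omega(\theta)$, and every sequence of valid intervals has*

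$$\liminf_nP_n'\{H_n\ge(1-\varepsilon)\omega(\theta)\}>0.$$

Under condition 1, Theorem 1 applies also to $P_n'$, and gives $\hat H\le\{c_\rho+o_p(1)\}(1+\varepsilon)\omega(\theta)$ there. Thus the modulus is the local asymptotic minimax half-length, with constant 1, at every $\psi\in\mathcal F$.

For Hölder balls, the smoothness required by condition 1 cannot be reduced.

THEOREM 3. *Let $\mathcal F$ be a ball centered at zero in $C^s([0,1]^d)$, with $0<s\le d/2$, and let $x_1\ne x_2$. There is an $\varepsilon_0>0$ with the following property. For every sequence of valid intervals computed from the data alone, there are i.i.d. right-censored models $P_n$, with $\psi=0$ and $\Lambda_0(t)=t$, that satisfy conditions 2 and 3 and*

$$\liminf_nP_n\{H_n>(1+\varepsilon_0)\omega\}>0.$$

REMARK 1. Theorem 1(iii) holds along every sequence satisfying its conditions. It is therefore uniform over any classes of models on which conditions 2 and 3 hold uniformly. For such classes, a diagonal argument gives a sequence $\rho_n\to0$ for which both factors in (2.8) are $1+o_p(1)$. Validity is unaffected.

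REMARK 2. The proofs of Theorems 1 and 2 use only that $\alpha(\cdot)$ is linear and continuous, and it may depend on $n$. Taking $\mathcal X=[0,1]\times\{1,2\}$ covers the differences between groups in Section 2.2 of [6]. Case 2(b) covers external time-varying covariates, an extension suggested in Remark 4 of [6]. It applies even if subjects near $x_1$ and subjects near $x_2$ are never at risk together.

**3. Comparisons.**

3.1. *Regular designs.* Consider i.i.d. right-censored data with a scalar covariate. As in [6], suppose that $f$ is continuous and $P(Y\ge t|X=\cdot)$ is equicontinuous at $x_1$ and $x_2$. Let $\mathcal X$ consist of two disjoint closed intervals centered at these points, and ignore all other subjects by setting $C_i=0$. Let $\mathcal F$ consist of the functions bounded by $L$ whose derivative is $M$-Lipschitz on each interval. Suppose that $\nu(x)=\int A_x\,d\Lambda_0$ is positive at $x_1$ and $x_2$.

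COROLLARY 1. *For every bounded symmetric density $K$ with compact support and every $h\to0$,*

$$\omega\le Mh^2\int u^2K(u)\,du+\{z+o(1)\}\frac{\sigma_*}{\sqrt{nh}},\qquad\sigma_*^2=\Big(\int K^2\Big)\Big\{\frac1{\nu(x_1)}+\frac1{\nu(x_2)}\Big\}.$$

*Furthermore, $\sigma_*^2\le\sigma_{\rm CZ}^2$, with equality only if $A_{x_1}$ and $A_{x_2}$ are proportional $d\Lambda_0$-almost everywhere.*

The first term is the largest value over $\mathcal F$ of the local linear bias in [6]. The variance $\sigma_*^2$ is that of local likelihood with a known baseline hazard [9]. So, up to the factor $c_\rho$, our interval is asymptotically no longer than the equal-tailed interval built from that bias bound and the known-baseline variance, whatever the kernel and bandwidth. The inequality $\sigma_*^2\le\sigma^2_{\rm CZ}$ is strict, for example, for uncensored data with $\alpha\ne0$.

3.2. *A design where neither formula is optimal.* Let $X$ be uniform on four points $x_1,\dots,x_4$. Let $\mathcal F=[-L,L]^4$, $\psi=0$ and $\Lambda_0(t)=t$. Subjects at $x_1$ and $x_3$ are censored at $\log2$, and the others are not censored. With $v_l=v(x_l)$,

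$$(3.1)\qquad\|v\|^2=\frac n8\min_{\mu,\mu'}\Big\{\sum_{l=1}^4(v_l-\mu)^2+(v_2-\mu')^2+(v_4-\mu')^2\Big\}.$$

Apply the Cauchy–Schwarz inequality to

$$v_2-v_1=(\mu-v_1)+\tfrac34(v_2-\mu)+\tfrac14\{(v_2-\mu')+(\mu'-v_4)+(v_4-\mu)\}.$$

This gives $\alpha(v)^2\le14\|v\|^2/n$, with equality at $v=(-4,3,0,1)$. Hence $\omega=z(14/n)^{1/2}$ for large $n$. The two-sample estimator, to which the method of [6] reduces, has asymptotic variance $16/n$. The known-baseline variance $12/n$ is unattainable.

**4. Conclusion.** The modulus (2.2) determines the accuracy of inference on the relative risk, in order for every sample size and in constant asymptotically, without smoothness of the design or the censoring.

The results have limits. The class $\mathcal F$ must be specified, whereas the limit theorem of [6] needs no numerical smoothness bound; a bound of this kind is in general needed for uniform coverage [16]. The exact constant concerns equal-tailed intervals, and a fixed $\rho$ attains it only up to $c_\rho$. We make no claim about computational cost, and Step 1 uses large nets. The optimal length for $s\le d/2$ remains open.

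## APPENDIX: PROOFS

We use the counting process likelihood, exponential supermartingales and martingale central limit theorems in their standard forms [1, 11]. Four preliminary facts are needed.

First, for $d\Lambda_0$-almost every $t$, the covariates under observation lie in $\operatorname{supp}a_t$ almost surely. By (2.1) and separability, almost surely every continuous $v$ has oscillation at most $|v|_*$ on every risk set at a failure time.

Second, given the past and the next failure time, $X_{(j)}$ has law $p_{j,\psi}$. Thus $U_\psi(v)$ is a sum of martingale differences whose conditional variances add up to $I_\psi(v)$.

Third, condition on the assignments and the external processes. When $m\ge2$ unused subjects are at risk, the pair $\{i,i'\}$ with case $i$ occurs at rate $e^{\psi(X_i(t))}d\Lambda_0(t)/(m-1)$. The set of unused subjects does not depend on which members of earlier pairs failed. The likelihood of the pairing process therefore factorizes. Given all unordered pairs and their times, the $y_k$ are independent Bernoulli variables with means $\ell(\nabla_k\psi)$.

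Fourth, in case 2(a) we may transform all times by $\Lambda_0$, and so assume that $\Lambda_0(t)=t$ and the failure times are conditionally exponential. Then $a_{t+\tau}\le e^{-c\tau}a_t$, whence

$$(\mathrm{A.1})\qquad\int_\tau^\infty m_q(a_t,v)\,dt\le e^{-c\tau}J_q(v),\qquad m_q(a_{\tau+1},v)\le e^{-c\tau}J_q(v)\qquad(\tau\ge0).$$

LEMMA 1. *Let $\xi,\zeta$ be random finite measures such that $E\exp[\lambda\{\xi(A)-\zeta(A)\}]\le1$ for some $\lambda>0$ and all measurable $A$. Let $\mathcal G$ be a class of measurable functions with values in $[0,\eta]$ and finite uniform covering numbers $\mathcal N_{\mathcal G}$. For $q\ge1$ and $0<\varepsilon<1/2$,*

$$E\sup_{g\in\mathcal G}\Big\{\int g^q\,d\xi-(1-2\varepsilon)^{-q}\int g^q\,d\zeta\Big\}_+\le\frac1\lambda\int_0^\eta qu^{q-1}\log\{1+\mathcal N_{\mathcal G}(\varepsilon u/2)\}\,du.$$

PROOF. For each $u$, take a minimal net of dyadic radius in $(\varepsilon u/2,\varepsilon u]$. Let $R(u)$ be the largest positive part of $(\xi-\zeta)\{g'>(1-\varepsilon)u\}$ over $g'$ in the net. Jensen's inequality gives $\lambda ER(u)\le\log\{1+\mathcal N_{\mathcal G}(\varepsilon u/2)\}$. If $g'$ approximates $g$, then

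$$\{g>u\}\subset\{g'>(1-\varepsilon)u\}\subset\{g>(1-2\varepsilon)u\}.$$

Hence $\xi\{g>u\}\le\zeta\{g>(1-2\varepsilon)u\}+R(u)$. Multiply by $qu^{q-1}$ and integrate over $(0,\eta)$. □

We shall often have

$$(\mathrm{A.2})\qquad E\exp\{\lambda\xi(A)-(e^\lambda-1)\zeta(A)\}\le1\qquad\text{for all real }\lambda.$$

This holds when $\xi(A)$ is the terminal value of a counting process and $\zeta(A)$ that of its continuous compensator. It also holds when $\xi(A)$ is a sum of independent $[0,1]$-valued variables and $\zeta(A)$ is its mean. Taking $\lambda$ small and of either sign, Lemma 1 then compares $\int g^qd\xi$ and $\int g^qd\zeta$ in both directions, with factors arbitrarily close to 1.

Put $V_q(v)=\sum_jm_q(p_{j,\psi},v)$, so that $V_2=I_\psi$.

LEMMA 2. *Assume conditions 1 and 2, and consider a subsample with selection probability $\pi$. For $\varepsilon>0$ and $0<\eta\le4L$, there is a random variable $R\ge0$ such that, for $q\in\{2,4\}$ and all $v\in\mathcal V$ with $|v|_*\le\eta$,*

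$$|V_q(v)-\pi J_q(v)|\le\varepsilon J_q(v)+R,\qquad J_q(v)\le C\Pi_q(v)+R,\qquad\Pi_q(v)\le CJ_q(v)+R.$$

*Moreover $ER\le\Gamma_\varepsilon(\eta)$, where $\Gamma_\varepsilon$ is finite, is the same for all $n$ and all models, and tends to zero as $\eta\to0$.*

The choice $\eta=4L$ covers all of $\mathcal V$.

PROOF. The letter $R$ denotes any remainder whose mean has a bound of this kind. Let $\hat a_t=\sum_iY_i(t)e^{\psi(X_i(t))}\delta_{X_i(t)}$, summed over the subsample, and let $W_q(v)=\int m_q(\hat a_t,v)\,d\Lambda_0(t)$.

*Comparison of $V_q$ and $W_q$.* On the space of probability measures on $\mathcal X$, let $\xi$ count the points $p_{j,\psi}$, and let $\zeta$ be its compensator. The functions $g_v(p)=m_q(p,v)^{1/q}\wedge\eta$ are 1-Lipschitz in $v$ for the uniform norm. The integrals of $g_v^q$ under $\xi$ and $\zeta$ are $V_q(v)$ and $W_q(v)$. By (A.2), Lemma 1 and condition 1, $|V_q-W_q|\le\varepsilon W_q+R$.

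*Comparison of $W_q$ and $J_q$.* For fixed $t$, (A.2) holds with $\xi=e^{-L}\hat a_t$ and $\zeta=e^{-L}\pi a_t$. On $\operatorname{supp}a_t$, consider the functions $|v-\mu|$, with $\mu$ between the extremes of $v$ on that set. They are bounded by $\eta$ and have covering numbers at most $(1+C/u)\mathcal N(u/2)$. Apply Lemma 1 and minimize over $\mu$. This gives

$$|m_q(\hat a_t,v)-\pi m_q(a_t,v)|\le\varepsilon m_q(a_t,v)+R_t,$$

with a bound on $ER_t$ that is uniform in $t$. In case 2(b), integration yields $|W_q-\pi J_q|\le\varepsilon J_q+R$.

In case 2(a), integrate up to a fixed $\tau>1$ and put $\xi=\int_\tau^\infty\hat a_t\,dt$. The mass contributed by a subject at risk at $\tau$ is dominated by a standard exponential variable. Therefore

$$Ee^{\xi(A)/2}\le\prod_i\big[1+P\{Y_i(\tau)=1,X_i\in A\}\big]\le\exp\{e^La_\tau(A)\}.$$

Lemma 1 gives $\int_\tau^\infty m_q(\hat a_t,v)\,dt\le Cm_q(a_\tau,v)+R$, with $C$ independent of $\tau$. By (A.1), a large $\tau$ gives $|W_q-\pi J_q|\le2\varepsilon J_q+R$. Since $\varepsilon$ is arbitrary, the first assertion follows.

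*The pairs.* Let $d_t$ be the counting measure of the covariates of unused subjects at risk. Apply (A.2) and Lemma 1 to the sampled covariate pairs, with the functions $|v(x)-v(x')|\wedge\eta$. For independent copies $Z,Z'$ of a random variable,

$$\min_\mu E|Z-\mu|^q\le E|Z-Z'|^q\le2^q\min_\mu E|Z-\mu|^q.$$

Thus the compensator of $\Pi_q(v)$ is within constant factors of $\int m_q(d_t,v)\,d\Lambda_0$. Since $d_t\le e^L\hat a_t$, we obtain $\Pi_q\le CJ_q+R$.

For the reverse inequality, let $\tau=1$ in case 2(a) and $\tau=\bar\Lambda$ in case 2(b). Fix $t$ with $\Lambda_0(t)\le\tau$ and a set $A\subset\mathcal X$. Condition on the assignments and external processes. Among the members of the subsample with $O_i(t)=1$ and $X_i(t)\in A$, let $Z(u)$ be the number still unused at time $u\le t$.

This process decreases by one or two at total rate at most $2e^LZ(u-)\,d\Lambda_0(u)$. Put $\lambda(u)=\exp[-14e^L\{\Lambda_0(t)-\Lambda_0(u)\}]$. Since $e^{2\lambda}-1\le7\lambda$ on $[0,1]$, the process $e^{-\lambda(u)Z(u)}$ is a supermartingale. Unconditionally, $Z(0)$ is a sum of independent indicators, with $EZ(0)\ge\pi e^{-L}a_t(A)$. Hence

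$$Ee^{-d_t(A)}\le Ee^{-\lambda(0)Z(0)}\le e^{-ca_t(A)}.$$

Lemma 1 gives $m_q(a_t,v)\le Cm_q(d_t,v)+R_t$. Integrate over $\{\Lambda_0(t)\le\tau\}$, using (A.1) in case 2(a). □

LEMMA 3. *Always $P(\psi\notin\mathcal S)\le\rho$. Under conditions 1 and 2, $E\sup_{\phi\in\mathcal S}J_4(\phi-\psi)\le C$. Under conditions 1–3,*

$$P(\psi\in\mathcal S)\to1,\qquad\sup_{\phi\in\mathcal S}\{J_4(\phi-\psi)+|\phi-\psi|_*\}=o_p(1).$$

PROOF. For $x\ge1$, Hoeffding's inequality gives

$$P\{D(\psi)>x\}\le\sum_j2\mathcal N(u_j)e^{-2x^2h_j}\le\rho e^{1-2x^2}.$$

Since $D(\psi)\le l$ implies $\psi\in\mathcal S_l$, the first assertion follows.

Suppose that $D(\phi)\le\inf D+l$, and put $v=\phi-\psi$. If $g$ is a net point within $u_j$ of $v$, then

$$\{k:\nabla_kv>5u_j\}\subset B_{jg}\subset\{k:\nabla_kv>u_j\}.$$

Summing $\ell(\nabla_k\phi)-\ell(\nabla_k\psi)$ over $B_{jg}$ gives

$$cu_j|B_{jg}|\le\{D(\phi)+D(\psi)\}(|B_{jg}|h_j)^{1/2}.$$

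The same argument applies to $-v$. So at most $C\{l+D(\psi)\}^2h_j/u_j^2$ pairs have $|\nabla_kv|>5u_j$. Summing over the ranges $5u_j<|\nabla_kv|\le10u_j$, we get

$$(\mathrm{A.3})\qquad\Pi_4^{(1)}(v)\le C\{l+D(\psi)\}^2\sum_{j:\,u_j\le|v|_*}u_j^2h_j.$$

The full series converges by condition 1.

Let $\Theta_l=\sup_{\phi\in\mathcal S_l}\Pi_4^{(1)}(\phi-\psi)^{1/4}$. Passing to a closed convex hull does not increase this supremum, so $E\Theta_l^4\le Cl^2$. By the definition of $\hat l$, $\Theta_{\hat l}\le\hat l^{-1/4}+\Theta_1$. Lemma 2 now proves the second assertion.

Under condition 3, a uniform bound $J_4=O_p(1)$ on a random subset of $\mathcal V$ implies $|\cdot|_*=o_p(1)$ uniformly on it. This applies to $\mathcal S-\psi$, and to $\mathcal S_l-\psi$ for fixed $l$. By (A.3), $\Theta_l=o_p(1)$ for each fixed $l$. Hence $\hat l\to\infty$ in probability, $P(\psi\in\mathcal S)\to1$ and $\Theta_{\hat l}=o_p(1)$. Finally apply Lemma 2 with $\eta$ tending to zero sufficiently slowly. □

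LEMMA 4. (a) *In Step 3, each of the events $\{\psi\in\mathcal S,\ \pm(\hat G-G(\psi))>e(G)\}$ has probability at most $\rho$. On $\{\psi\in\mathcal S\}$, $|\hat G-G(\psi)|\le O_p(1)\,e(G)$.*

(b) *Under conditions 1 and 2, there is a random variable $\Xi$, with $E\Xi\le C$, having the following property. Let $\mathcal V'\subset\mathcal V$ be closed, convex and symmetric, and contain $\mathcal S-\psi$. Suppose that a continuous linear functional $\mathcal L$ satisfies*

$$|\mathcal Lv|\le\beta(1+\|v\|)\ \text{ on }\mathcal V',\qquad|G(\phi)-G(\psi)-\mathcal L(\phi-\psi)|\le\beta\ \text{ on }\mathcal S.$$

*Then $e(G)\le\beta\Xi$. Here $\mathcal V'$, $\mathcal L$ and $\beta$ may be random.*

PROOF. If $\psi\in\mathcal S$, then $\hat G-G(\psi)$ differs from $\sum_kr_k\{y_k-\ell(\nabla_k\psi)\}$ by at most $e(G)-\kappa|r|$. Given the first two subsamples and the unordered pairs of the third, $r$ is fixed. Hoeffding's inequality proves (a), since $e^{-2\kappa^2}=\rho$.

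For (b), let $\mathbf Dv$ be the vector with entries $\ell'(\nabla_k\psi)\nabla_kv$. Lemma 2 gives $\|v\|\le C_1|\mathbf Dv|+R^{1/2}$ on $\mathcal V$. The minimax theorem for continuous bilinear functions on compact convex sets [20] yields

$$\min_{|r|\le C_1\beta}\max_{v\in\mathcal V'}(\mathcal Lv-r^T\mathbf Dv)=\max_{v\in\mathcal V'}(\mathcal Lv-C_1\beta|\mathbf Dv|)\le\beta(1+R^{1/2}).$$

By symmetry, the minimizing $r$ gives the same bound for the absolute value. With $v=\phi-\psi$, Taylor's formula and the Cauchy–Schwarz inequality give

$$\Big|\sum_kr_k\{\ell(\nabla_k\phi)-\ell(\nabla_k\psi)\}-r^T\mathbf Dv\Big|\le|r|\,\Pi_4^{(3)}(v)^{1/2}.$$

We may therefore take $\Xi=C\{1+R^{1/2}+\sup_{\phi\in\mathcal S}\Pi^{(3)}_4(\phi-\psi)^{1/2}\}$. Its mean is bounded by Lemmas 2 and 3. □

The last lemma uses Lindeberg's replacement method for martingales, as in [4].

LEMMA 5. *Let $S$ be a finite sum of martingale differences bounded by $\rho^4$, and let $V$ be the sum of their conditional variances. Then $P(S>z_\rho,\ |V-1|\le\rho^2)\le\gamma-3\rho$.*

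PROOF. Stop just before the accumulated variance would exceed $1+\rho^2$. This changes nothing on the event in question. Let

$$F(x,v)=\Phi\{(x-z_\rho+2\sqrt\rho)/(1+2\rho^2-v)^{1/2}\}.$$

For $v\le1+\rho^2$ we have $|\partial_x^3F|\le0.4\rho^{-3}$. Also $F(x,v)=EF(x+\sigma Z,v+\sigma^2)$ for standard normal $Z$.

Compare an increment of conditional variance $\sigma^2$ with $\sigma Z$. Their first two moments agree, and their third absolute moments add up to at most $2.6\rho^4\sigma^2$. By Taylor's formula, this step increases the mean of $F$ by at most $\rho\sigma^2/5$. Hence

$$EF(S,V)\le F(0,0)+\rho=\gamma-4\rho.$$

On the event in question, $F(S,V)\ge\Phi(2/\sqrt{3\rho})\ge1-\rho$. The assertion follows. □

PROOF OF THEOREM 1. Put $b_n=\operatorname{mid}_{\mathcal S}B-B(\psi)$. By (2.4),

$$(\mathrm{A.4})\qquad\hat\alpha-\alpha=b_n+U_\psi^{(2)}(\hat w)+\{\hat Q-Q(\psi)\}.$$

By (2.3), $|b_n|\le\hat b$ when $\psi\in\mathcal S$. If $\hat\lambda=0$, then $e(Q)$ and the last two terms of (A.4) vanish.

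(i) Condition on subsample 1 and suppose that $\hat\lambda>0$. Stop the martingale $U_\psi^{(2)}(\hat w)/\hat\sigma$ before the first risk set that violates the first inequality of (2.6). This rule is predictable. By Lemma 5,

$$P\{\psi\in\mathcal S,\ (2.6)\text{ holds},\ U^{(2)}_\psi(\hat w)>z_\rho\hat\sigma\}\le\gamma-3\rho.$$

Add $\rho$ for the event $\psi\notin\mathcal S$, and $\rho$ for each of the two uses of Lemma 4(a). With probability at least $1-\gamma$, neither interval lies above $\alpha$. The other side is symmetric.

(ii) By convexity, $|\alpha(v)|\le\omega(2+\|v\|/z)$ on $\mathcal V$. Apply Lemma 4(b) with $G=\mathcal L=\alpha(\cdot)$ and $\mathcal V'=\mathcal V$.

(iii) By Lemma 3, there are constants $\eta_n\to0$ such that, with probability tending to one, $\psi\in\mathcal S$ and $\mathcal S-\psi$ is contained in

$$\mathcal V_n=\{v\in\mathcal V:|v|_*\le\eta_n\}.$$

We work on this event, which is determined by subsample 1. On it $\hat u\in\mathcal V_n$. For $\phi\in\mathcal S$, the density $dp_{j,\phi}/dp_{j,\psi}$ lies between $e^{-\eta_n}$ and $e^{\eta_n}$, so $I_\phi$ and $I_\psi$ agree within these factors. Lemma 2 gives $\delta_n=o_p(1)$ such that, for all $v\in\mathcal V_n$,

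$$(\mathrm{A.5})\qquad\big|\hat I(v)-(1-2\rho)\|v\|^2\big|+\sup_{\phi\in\mathcal S}\big|I^{(2)}_\phi(v)-(1-2\rho)\|v\|^2\big|\le\delta_n(1+\|v\|^2).$$

In particular, $(1-2\rho)\|\hat u\|^2\le z^2+o_p(1)$. Write $\hat u=(\phi_1-\phi_0)/2$ with $\phi_0,\phi_1\in\mathcal S$, and shrink these functions toward their midpoint. Once $\eta_n\le\theta$,

$$\hat b+z\hat\sigma=\alpha(\hat u)\le\max(1,\|\hat u\|/z)\,\omega(\theta).$$

This proves the first inequality in (2.8).

If $\hat\lambda=0$, then (2.6) holds and we take $Z_n$ to be an independent standard normal variable. Suppose that $\hat\lambda>0$. Then $\hat I(\hat u)=z^2$, so (A.5) gives $I_\phi^{(2)}(\hat u)=z^2+o_p(1)$ uniformly on $\mathcal S$. Thus (2.6) holds with probability tending to one.

Given subsample 1, the martingale $U_\psi^{(2)}(\hat u)/z=U_\psi^{(2)}(\hat w)/\hat\sigma$ has increments bounded by $\eta_n/z$ and total conditional variance $1+o_p(1)$. Its conditional law therefore converges in probability to $N(0,1)$.

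It remains to prove that

$$(\mathrm{A.6})\qquad e(Q)=o_p(1)\,\hat\sigma.$$

Indeed, (A.4), (A.6) and Lemma 4(a) give (2.7). Since $\hat b\ge0$ and $z_\rho\ge z$, (2.5) and (A.6) give $\hat H\le\{z_\rho/z+o_p(1)\}(\hat b+z\hat\sigma)$, which completes (2.8). □

PROOF OF (A.6). Let $\Delta=\hat I-I_\psi^{(2)}$. For $v\in\mathcal V_n$, put $v'=v/(1+\|v\|)$. The functions $(\hat u\pm v')/2$ belong to $\mathcal V_n$ and have norms $O_p(1)$, uniformly in $v$. Polarization and (A.5) give

$$|\Delta(\hat u,v)|\le o_p(1)(1+\|v\|)\qquad\text{uniformly on }\mathcal V_n.$$

Now let $v=\phi-\psi$ with $\phi\in\mathcal S$. The first derivative in $\beta$ of $\int\hat u\,dp_{j,\psi+\beta v}$ is the covariance of $\hat u$ and $v$. The second derivative is their mixed third central moment. For $0\le\beta\le1$ it is bounded in absolute value by $Cm_2(p_{j,\psi},\hat u)^{1/2}m_4(p_{j,\psi},v)^{1/2}$. Summing over $j$,

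$$|Q(\phi)-Q(\psi)-\hat\lambda\Delta(\hat u,v)|\le C\hat\lambda\,I^{(2)}_\psi(\hat u)^{1/2}V_4^{(2)}(v)^{1/2}=o_p(1)\,\hat\lambda.$$

The last bound is uniform on $\mathcal S$, by Lemmas 2 and 3. Apply Lemma 4(b) with $\mathcal V'=\mathcal V_n$ and $\mathcal L=\hat\lambda\Delta(\hat u,\cdot)$. □

PROOF OF THEOREM 2. Let $P'$ have risk function $\phi_0$ and cumulative baseline $\Lambda'$. Suppose that $\phi_0+v\in\mathcal F$. Let $\bar v(t)$ be the mean of $v$ under the normalized measure $a_t'$, or zero if $a_t'=0$. Let $P''$ have the same design, risk function $\phi_0+v$ and baseline $e^{-\bar v(t)}d\Lambda'(t)$.

Write $\chi_i(t)=v(X_i(t))-\bar v(t)$, and let $A_i$ be the compensator of $N_i$ under $P'$. Even if the external processes are fully revealed, the log likelihood ratio is

$$(\mathrm{A.7})\qquad\log\frac{dP''}{dP'}=\sum_i\int\chi_i\,d(N_i-A_i)-\sum_i\int(e^{\chi_i}-1-\chi_i)\,dA_i.$$

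With $\Sigma_i=\int\chi_i^2\,dA_i$, we have $\sum_iE'\Sigma_i=\|v\|'^2$.

(i) Let $\phi_0,\phi_1$ attain $\omega$, and let $P'$ have risk function $\phi_0$ and baseline $\Lambda_0$. On bounded ranges of $\Lambda_0$, the measures $a_t'$ and $a_t$ agree within constant factors. Using (A.1) in case 2(a), so do the norms, and hence the moduli.

Take $v=\beta(\phi_1-\phi_0)$ with $0<\beta\le1$. By (A.7), the Kullback–Leibler divergence is at most $C\beta^2$. For a small constant $\beta$, Pinsker's inequality bounds the total variation distance by $(1-2\gamma)/2$. Under $P'$, a valid interval then reaches both $\alpha(\phi_0)$ and $\alpha(\phi_0)+2\beta\omega$ with probability at least $(1-2\gamma)/2$. This proves (i).

(ii) Let $\phi_0,\phi_1$ attain $\omega(\theta)$, with $\theta\le1$. Let $P'$ have risk function $\phi_0$ and baseline $e^{-\mu(t)}d\Lambda_0(t)$, where $\mu(t)$ is the mean of $\phi_0-\psi$ under the normalized $a_t$. The hazards under observation change by a factor at most $e^\theta$. Condition 2 persists, with $\bar\Lambda$ replaced by $e^{2L}\bar\Lambda$.

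The measures $a_t'\,d\Lambda'(t)$ and $a_t\,d\Lambda_0(t)$ agree within the factor $\exp[C\theta\{1+\Lambda_0(t)\}]$. Hence $|\cdot|_*$ is unchanged. By condition 2 and (A.1), $J_q'$ and $J_q$ agree within a factor that tends to 1 with $\theta\to0$, uniformly in $n$ and in their argument. For small $\theta$, therefore, condition 3 persists and the norms agree within the factor $1+\varepsilon$. Shrinking a pair admissible for $\omega'(\varepsilon\theta)$ toward $\psi$ by this factor gives $\omega'(\varepsilon\theta)\le(1+\varepsilon)\omega(\theta)$.

Take $v=(1-\varepsilon)(\phi_1-\phi_0)$. Then $\|v\|'\le2z(1-\varepsilon^2)$. Since $J_4(v)\le C\|v\|^2$, condition 3 gives $|v|_*\to0$. Each subject fails at most once, so the conditional mean of the part of $\Sigma_i$ accrued after any time is at most $|v|_*^2$. Therefore $E'\Sigma_i^2\le2|v|_*^2E'\Sigma_i$, and $\sum_i\Sigma_i=\|v\|'^2+o_p(1)$.

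Along any subsequence with $\|v\|'\to\sigma$, the martingale central limit theorem shows that (A.7) converges to $N(-\sigma^2/2,\sigma^2)$. So $P'$ and $P''$ are mutually contiguous. By the Neyman–Pearson lemma, the smallest sum of the two errors of a test between them tends to $2\Phi(-\sigma/2)>2\gamma$.

Suppose that $P'\{2H_n\ge\alpha(v)\}\to0$ along a subsequence. The same then holds under $P''$. Reject $P'$ when the interval lies above $\alpha(\phi_0)$. By validity, the errors of this test add up to at most $2\gamma+o(1)$, a contradiction. Finally, $\alpha(v)=2(1-\varepsilon)\omega(\theta)$. □

PROOF OF THEOREM 3. We spread the points $x_3$ and $x_4$ of Section 3.2 over a fine grid. Let $k=\lfloor\delta_0n\rfloor$ for a small constant $\delta_0>0$. Choose $k$ grid points, separated from each other and from $x_1,x_2$ by $ck^{-1/d}$, whose empirical law converges to the uniform law.

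Give $x_1$ and $x_2$ probability $1/4$ each, and give each grid point probability $1/(2k)$. Label the grid points *short* or *long* by independent fair coins. Subjects at $x_1$ and at short points are censored at $\log2$. The others are not censored.

Let $\psi=0$ and $\Lambda_0(t)=t$. For $t\le\log2$ we have $a_t\ge nP_X/2$, where the covariate law $P_X$ converges to a law with full support. Equicontinuity of $\mathcal V$ gives condition 3 for every sequence of labels.

Call the labels balanced if the proportion of long points is within $k^{-1/4}$ of $1/2$. This event has probability tending to one. Averaging $v$ over each type of grid point cannot increase $\|v\|$. For balanced labels, (3.1) therefore gives

$$(\mathrm{A.8})\qquad\omega\le\{z+o(1)\}(14/n)^{1/2}.$$

Using disjoint smooth bumps, construct $v$ equal to $-4$ at $x_1$, to $3$ at $x_2$, to $0$ at short points and to $1$ at long points. Its Hölder norm is at most $Ck^{s/d}\le C(\delta_0n)^{1/2}$. Fix $\delta_0$ so small that $bv\in\mathcal F$ whenever $|b|\le z/\sqrt n$. Consider the risk function $bv$, with baseline hazard $1$ before $\log2$ and $e^{-2b}$ afterward. Here $\alpha=7b$. Let $\bar P_b$ be the law of the data averaged over the labels.

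Reveal the labels of all grid points except those occupied by exactly one subject. The covariates and revealed labels have a law free of $b$. Given them, the observations are independent and belong to five fixed families, each differentiable in quadratic mean at $b=0$. The Fisher informations at $x_1$, at $x_2$, at a short point and at a long point are $8$, $5$, $0$ and $1$.

The fifth family is the equal mixture of the last two. After a failure at $t<\log2$, the two labels are equally likely, and their scores are $0$ and $1-t$. Any other outcome reveals the label. The information of this family is thus

$$\frac12-\frac14\int_0^{\log2}(1-t)^2e^{-t}\,dt<\frac12.$$

The proportion of subjects in the fifth family converges in probability to $\frac12e^{-1/(2\delta_0)}>0$, and the other proportions also converge. The average information therefore converges to some $i_*<(8+5+0+1)/4=7/2$. Applying Theorem 7.2 of [22] to each family shows that the experiment is locally asymptotically normal with information $i_*$.

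Choose $\beta>0$ with $2z^2/7<\beta^2<\min(z^2,z^2/i_*)$. The laws $\bar P_0$ and $\bar P_{\pm\beta/\sqrt n}$ are mutually contiguous. Every test between the last two has a sum of errors at least $2\Phi(-\beta\sqrt{i_*})-o(1)$, and this limit exceeds $2\gamma$. Validity passes to mixtures over the labels. The argument that ends the proof of Theorem 2 now gives

$$\liminf_n\bar P_0(H_n\ge7\beta/\sqrt n)>0.$$

The same holds for some deterministic sequence of balanced labels. Since $7\beta>z\sqrt{14}$, the theorem follows from (A.8). □

PROOF OF COROLLARY 1. Here constants may depend on the fixed law and on $K$. Take $\Lambda_0(t)=t$. Near $x_1$ and $x_2$ we have $A_x(t)\le Ce^{-ct}$, so $\nu$ is continuous at these points. For small $h$, put

$$\varphi(x)=\frac{K_h(x-x_2)-K_h(x-x_1)}{\nu(x)},\qquad k_h(t)=\int\varphi(x)A_x(t)\,dx,\qquad s(t)=\int_{\mathcal X}A_x(t)\,dx,$$

where $K_h(u)=K(u/h)/h$ and $\varphi=0$ outside the windows. Then $\int k_h\,dt=0$ and $h\int\varphi^2\nu\,dx\to\sigma_*^2$. The functions $k_h$ are bounded, and $hk_h^2/s\le Ce^{-ct}$ by the Cauchy–Schwarz inequality. Dominated convergence gives $h\int k_h^2/s\,dt\to0$.

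By symmetry of $\mathcal F$, $\omega=\sup\{\alpha(v):v\in\mathcal F,\ \|v\|\le z\}$. For such $v$, let $\bar v(t)$ be its mean under the normalized $a_t$. For $t\le t'$,

$$ns(t')\{\bar v(t')-\bar v(t)\}^2\le e^{-c(t'-t)}m_2(a_t,v).$$

Fix $t_0>0$ with $s(t_0)>0$. Apply this inequality on each side of $t_0$, and note that $m_2(a_{t_0},v)\le z^2/t_0$. We obtain $\int s(t)\{\bar v(t)-\bar v(t_0)\}^2dt\le C/n$. Now

$$\int\varphi v\nu\,dx=\iint\varphi(x)\{v(x)-\bar v(t)\}A_x(t)\,dx\,dt+\int\{\bar v(t)-\bar v(t_0)\}k_h(t)\,dt.$$

By the Cauchy–Schwarz inequality, the first term is at most $\{z+o(1)\}\sigma_*/\sqrt{nh}$ and the second is $o\{(nh)^{-1/2}\}$, uniformly in $v$. The left side differs from $\alpha(v)$ by at most $Mh^2\int u^2K(u)\,du$. This proves the bound on $\omega$.

Finally, $ab/(a+b)=\min_\beta\{\beta^2a+(1-\beta)^2b\}$. Integrate this with $a=A_{x_1}(t)$ and $b=A_{x_2}(t)$, and compare with the best constant $\beta$. The result is $\sigma_*^2\le\sigma_{\rm CZ}^2$, with equality only when the minimizing $\beta$ is constant in time. □
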